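\documentclass[11pt]{article}

\usepackage{amssymb,amsmath,amsthm}
\usepackage[round]{natbib}
\usepackage{fullpage}
\usepackage{algorithm}
\usepackage[noend]{algpseudocode}
\usepackage[colorlinks=true,linkcolor=blue,citecolor=blue]{hyperref}

\newtheorem{theorem}{Theorem}
\newtheorem{lemma}{Lemma}
\newtheorem{corollary}{Corollary}

\newcommand{\E}{\mathbb{E}}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\cL}{\mathcal{L}}
\newcommand{\sL}{\mathsf{L}}
\newcommand{\sM}{\mathsf{M}}
\newcommand{\sS}{\mathsf{S}}
\newcommand{\Tmix}{T_{\mathrm{mix}}}
\DeclareMathOperator{\Var}{Var}
\DeclareMathOperator{\Cov}{Cov}
\DeclareMathOperator{\dist}{dist}

\title{Rapid Mixing and Decay of Correlations for\\ Lattice Triangulations up to $\lambda=1/2$}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\maketitle

\begin{abstract}
Give each triangulation of the $m\times n$ grid the weight $\lambda^{\text{total edge length}}$. Caputo, Martinelli, Sinclair and Stauffer conjectured that random edge flips mix rapidly for every $\lambda<1$, and proved this for small $\lambda$. For every $\lambda\le 1/2$, and with any set of edges held fixed, we prove a spectral gap of optimal order, polynomial mixing and exponential decay of correlations. In the same range the distribution on growing rectangles has a unique local limit. For $\lambda<1/\sqrt5$ we obtain the conjectured mixing time $O(mn(m+n))$. The conjecture remains open for $1/2<\lambda<1$.
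\end{abstract}

\section{Introduction}

A lattice triangulation cuts a lattice polygon into lattice triangles of area $1/2$. These objects arise in discrete and algebraic geometry, and the usual way to generate a random one is to flip edges at random (\cite{KZ}). \cite{CMSS15} introduced the weighted model in which a triangulation $\sigma$ has weight $\lambda^{|\sigma|}$, where $|\sigma|$ is the total $\ell_1$ length of its edges. They showed that on the $m\times n$ rectangle the flip chain is exponentially slow for $\lambda>1$. They conjectured that for every $\lambda<1$ its mixing time is polynomial, and more precisely $O(mn(m+n))$.

The same paper proves this bound for sufficiently small $\lambda$ (the constant in its path coupling argument is $1/8$), and proves decay of correlations for small $\lambda$ by a Peierls argument. Extending both results towards $\lambda=1$ is the first of its open questions. Later work treats all $\lambda<1$, but obtains mixing and decay of correlations only in thin regions. \cite{Stauffer} constructs a Lyapunov function and deduces tail bounds for edge lengths in general, and decay of correlations and local limits for rectangles of bounded width. \cite{CMSS16} determine the mixing time for such rectangles. For wide rectangles we know of no published improvement of the range of $\lambda$.\footnote{\cite{SS} announce that one of the bounds conjectured by \cite{CMSS15} is proved in a separate paper, which we have not been able to consult.}

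\paragraph{Flipping in a strip.}
The $1\times n$ strip shows informally what we will measure. Put $q=\lambda^2/(1+\lambda^2)$. Two flips interfere only if their edges bound a common triangle. Away from unit squares, one of two such flips lengthens its edge and has probability $q$, while the other shortens its edge and has probability $1-q$. In $L^2$ the strength of this interference is $\sqrt{q(1-q)}$. A flip has at most two such partners, so the total is $2\sqrt{q(1-q)}$. This is below $1$ for every $\lambda<1$, in agreement with the rapid mixing of the strip proved by \cite{CMSS15}.

\paragraph{Flipping in the plane.}
In a wide rectangle a flip can have four partners, and the edges involved can have any length. The strip directions already use $4/5$ of the available room at $\lambda=1/2$. To fit the other interactions into the rest, we use the signs of the interactions inside a triangle, and the fact that some of them exclude each other geometrically.

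\paragraph{Our Results.}
We need the following notation.
\begin{itemize}
\item Fix a set $\tau$ of non-crossing \emph{constraint} edges in $[0,m]\times[0,n]$, including the unit edges of the boundary. Let $\Omega$ be the set of lattice triangulations containing $\tau$, and let $\mu(\sigma)=\lambda^{|\sigma|}/Z$ on $\Omega$. Every lattice polygon can be treated in this way, by fixing a triangulation of its exterior.
\item Every triangulation has exactly one edge $\sigma_x$ with midpoint $x$, for each point $x\in(\frac12\Z)^2\setminus\Z^2$ of the rectangle. Let $N\le 3mn$ be the number of midpoints that do not belong to constraint edges. We assume $|\Omega|>1$.
\item We call $x$ (or $\sigma_x$) \emph{flippable} in $\sigma$ if $\sigma_x\notin\tau$ and the two triangles containing $\sigma_x$ form a parallelogram. Replacing $\sigma_x$ by the other diagonal gives a triangulation $\sigma^x$.
\end{itemize}

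\begin{algorithm}[H]
\caption{{\sc One Step of the Flip Chain from $\sigma$}}
\label{alg:flip}
\begin{algorithmic}
\State Choose $x$ uniformly among the $N$ unconstrained midpoints.
\State If $x$ is not flippable, stay at $\sigma$.
\State Otherwise move to $\sigma^x$ with probability $c_x(\sigma)=\mu(\sigma^x)/(\mu(\sigma)+\mu(\sigma^x))$, and else stay.
\end{algorithmic}
\end{algorithm}

Let $\Tmix$ be the number of steps after which this chain is within total variation distance $1/4$ of $\mu$ from every starting state. All lengths and distances below are $\ell_1$. All constants are uniform in $m$, $n$ and $\tau$, and the $O(\cdot)$ notation may depend on $\lambda$.

\begin{theorem}\label{thm:gap}
If $0<\lambda\le 1/2$, the spectral gap of Algorithm~\ref{alg:flip} lies between $1/(50N)$ and $1/N$, and $\Tmix=O(N^2(m+n))$.
\end{theorem}

\begin{theorem}\label{thm:decay}
Let $0<\lambda\le1/2$. If $f$ depends only on the edges with midpoints in $U$, and $g$ only on those with midpoints in $V$, then
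\[
|\Cov_\mu(f,g)|\le 100\,\sqrt{|U||V|}\;e^{-\dist(U,V)/10}\sqrt{\Var_\mu f\,\Var_\mu g}.
\]
\end{theorem}

\begin{corollary}\label{cor:limit}
Let $0<\lambda\le1/2$, and let $R_1\subset R_2\subset\cdots$ be lattice rectangles exhausting the plane, with no interior constraints. For every finite set $U$ of midpoints, the law of $(\sigma_x)_{x\in U}$ in $R_k$ converges in total variation. The limit does not depend on the sequence of rectangles.
\end{corollary}

In a slightly smaller range we get the sharp form of the conjecture. \cite{CMSS15} show that this order cannot be improved in general.

\begin{theorem}\label{thm:sharp}
If $0<\lambda<1/\sqrt5\approx0.447$, then $\Tmix=O(N(m+n))=O(mn(m+n))$.
\end{theorem}

These results do not settle the conjecture, which concerns all $\lambda<1$. They establish its polynomial form on a range four times as long as the known one.

All three theorems come from one operator $H$, which describes how the chain acts on discrete gradients. It has the form $H=I+D+A$. The part $D$ comes from flips that commute and is positive semidefinite. The part $A$ comes from flips that share a triangle. Our main step is a charging scheme showing that $A\succeq-0.98\,I$ when $\lambda\le1/2$.

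The surrounding tools are known. Discarding the commuting terms is the discrete Bochner method of \cite{BCDP}, which goes back to \cite{BE}. \cite{GJMPPS} recently used this method to exploit signs in the conflict graph of the hard-core model. The proof of Theorem~\ref{thm:decay} combines the covariance representation of \cite{HS} with the exponential weights of \cite{CT}. The proof of Theorem~\ref{thm:sharp} is path coupling (\cite{BD}) in dual form. Like the proofs of \cite{GPR} and \cite{CMSS15} it uses an exponential metric. Our metric is tuned to both side lengths of the flipped parallelogram.

\paragraph{Why arbitrary constraints?}
Conditioning on an edge only adds a constraint, so our bounds survive conditioning. This is what gives Corollary~\ref{cor:limit}. It also gives a fully polynomial randomized approximation scheme for $Z$ for each fixed rational $\lambda\le1/2$, by the standard reduction of \cite{JVV}. Indeed $Z(\tau)=Z(\tau\cup\{e\})/\mu(e\in\sigma)$, and at each midpoint some edge $e$ has probability at least $1/((m+1)(n+1))$.

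\section{Preliminaries}

\subsection{Triangles and Parallelograms}

A lattice parallelogram of area $1$ has \emph{type} $(a,b)$ if its side lengths are $a\le b$. A lattice triangle of area $1/2$ has \emph{type} $(a,b)$ if its two shorter sides have lengths $a\le b$.

\begin{lemma}\label{lem:shape}
A parallelogram of type $(a,b)$ is either a unit square, or has $a<b$ and diagonals of lengths $b-a$ and $a+b$. A triangle of type $(a,b)$ has longest side of length $a+b$, and $a=b$ only if it is half of a unit square.
\end{lemma}

\begin{proof}
Let $u,v$ span the parallelogram, so that $|\det(u,v)|=1$. They cannot have slopes of strictly opposite signs, since then $|\det(u,v)|\ge2$. After changing signs and reflecting an axis we may thus assume $u,v\in\Z^2_{\ge0}$. If $u_1>v_1$ and $u_2<v_2$, then
\[
1=u_1v_2-u_2v_1\ge(v_1+1)(u_2+1)-u_2v_1=v_1+u_2+1,
\]
which forces $u=(1,0)$ and $v=(0,1)$. So apart from the unit square, one of $u,v$ dominates the other in both coordinates. This gives the lengths of the diagonals.

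Every triangle is half of such a parallelogram, so its side lengths are $\{a,b,a+b\}$, $\{a,b-a,b\}$ or $\{1,1,2\}$. In each case the longest is the sum of the other two. If the two shorter sides have equal length, the parallelogram they span is a unit square.
\end{proof}

We call half of a unit square a \emph{unit triangle}. Put
\[
q_k=\frac{\lambda^{2k}}{1+\lambda^{2k}}.
\]
In a triangle of type $(a,b)$, write $\sL,\sM,\sS$ for the sides of lengths $a+b$, $b$, $a$. If one of them is flippable, its parallelogram is spanned by the other two. Lemma~\ref{lem:shape} then determines the flip probability:
\begin{equation}\label{eq:rates}
\begin{array}{c|c|c}
\text{side} & \text{type of its parallelogram} & \text{flip probability}\\ \hline
\sL & (a,b) & 1-q_a \quad(\text{but } 1/2 \text{ in a unit triangle})\\
\sM & (a,a+b) & q_a\\
\sS & (b,a+b) & q_b
\end{array}
\end{equation}

\subsection{The Flip Graph}

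A \emph{flip} is an unordered pair $\{\sigma,\sigma^x\}$. Its members are its two \emph{states}, and its \emph{type} is the type of its parallelogram. If the type is $(a,b)$ with $a<b$, we call the state with the shorter diagonal \emph{low} and the other \emph{high}. We call the two sides of length $b$ \emph{major} and the two sides of length $a$ \emph{minor}.

For distinct $x,y$ that are flippable in $\sigma$, write $x\sim_\sigma y$ if $\sigma_x$ and $\sigma_y$ bound a common triangle. Otherwise write $x\perp_\sigma y$.

\begin{lemma}\label{lem:sides}
Let $x$ be flippable in $\sigma$.
\begin{enumerate}
\item Each side of the parallelogram of $x$ is flippable in at most one of $\sigma$ and $\sigma^x$.
\item We have $x\perp_\sigma y$ if and only if $x\perp_{\sigma^x}y$. In that case the parallelogram of $y$ is the same in both states, $c_y(\sigma^x)=c_y(\sigma)$, and $(\sigma^x)^y=(\sigma^y)^x$.
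\end{enumerate}
\end{lemma}

\begin{proof}
A flippable edge has two triangles that are reflections of each other through its midpoint. For a side of the parallelogram, flipping $x$ changes the inner triangle and leaves the outer one alone. This proves the first claim. For any edge other than the diagonal and the four sides, flipping $x$ changes neither triangle. This proves the second.
\end{proof}

We use two published facts, both valid under arbitrary constraints. First, $|\Omega|\le2^N$ (\cite{Anclin}; see \citealp[Section~2]{Stauffer}, for this formulation). Second, the triangulation of minimum length in $\Omega$ is unique up to flips of unit diagonals, and every longer triangulation has a shortening flip \citep[Sections~2.2 and~3]{CMSS15}. Edges have length at most $m+n$, and a shortening flip saves at least $2$. Hence the flip graph is connected, with diameter at most $N(m+n+1)$.

\subsection{Forms}

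Set $c_x(\sigma)=0$ when $x$ is not flippable. The transition matrix of Algorithm~\ref{alg:flip} is $K=I+\cL/N$, where
\[
\cL f(\sigma)=\sum_x c_x(\sigma)\bigl(f(\sigma^x)-f(\sigma)\bigr).
\]
For each $x$, the pairs $\{\sigma,\sigma^x\}$ and the remaining singletons partition $\Omega$. The matrix $K$ is the average over $x$ of the corresponding conditional expectations. It is therefore self-adjoint and positive semidefinite on $L^2(\mu)$.

A \emph{form} is a real function $\omega(\sigma,x)$, defined when $x$ is flippable in $\sigma$, such that $\omega(\sigma^x,x)=-\omega(\sigma,x)$. The gradient of a function $f$ is the form $df(\sigma,x)=f(\sigma^x)-f(\sigma)$. Define
\[
\langle\eta,\omega\rangle=\frac12\sum_{\sigma,x}\mu(\sigma)c_x(\sigma)\,\eta(\sigma,x)\,\omega(\sigma,x),
\]
so that $\langle df,dg\rangle=-\E_\mu[f\,\cL g]$. The number $\mu(\sigma)c_x(\sigma)\omega(\sigma,x)^2$ is the same in both states of a flip. We call it the \emph{energy} of the flip. Thus $\|\omega\|^2$ is the sum of the energies of all flips.

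The contribution of a fixed $x$ to $\|df\|^2$ is the expected conditional variance of $f$ given the partition above, so it is at most $\Var_\mu f$. Consequently
\begin{equation}\label{eq:local}
\|df\|^2\le|U|\Var_\mu f\qquad\text{if $f$ depends only on the edges with midpoints in $U$.}
\end{equation}

\section{Analysis of the Flip Chain}

Define operators on forms by
\begin{align*}
D\omega(\sigma,x)&=\sum_{y\perp_\sigma x}c_y(\sigma)\bigl(\omega(\sigma,x)-\omega(\sigma^y,x)\bigr),\\
A\omega(\sigma,x)&=\sum_{y\sim_\sigma x}c_y(\sigma)\,\omega(\sigma,y)-\sum_{y\sim_{\sigma^x}x}c_y(\sigma^x)\,\omega(\sigma^x,y),
\end{align*}
and let $H=I+D+A$. Our main estimate is the following.

\begin{theorem}\label{thm:H}
If $0<\lambda\le1/2$, then $\langle\omega,H\omega\rangle\ge\frac1{50}\|\omega\|^2$ for every form $\omega$.
\end{theorem}

We first relate $H$ to the chain. We then prove Theorem~\ref{thm:H} and deduce the results of the introduction.

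\subsection{The action on gradients}

\begin{lemma}\label{lem:H}
For every function $f$ we have $d(-\cL f)=H\,df$. For all forms $\eta,\omega$ we have $\langle\omega,D\omega\rangle\ge0$ and
\begin{equation}\label{eq:A}
\langle\eta,A\omega\rangle=\sum_\sigma\mu(\sigma)\sum_{x\sim_\sigma y}c_x(\sigma)c_y(\sigma)\,\eta(\sigma,x)\,\omega(\sigma,y),
\end{equation}
where the inner sum is over ordered pairs.
\end{lemma}

\begin{proof}
By definition,
\[
d(-\cL f)(\sigma,x)=\sum_y c_y(\sigma)\,df(\sigma,y)-\sum_y c_y(\sigma^x)\,df(\sigma^x,y).
\]
The terms with $y=x$ sum to $df(\sigma,x)$, because $c_x(\sigma)+c_x(\sigma^x)=1$. If $y\perp_\sigma x$, then Lemma~\ref{lem:sides} gives $c_y(\sigma^x)=c_y(\sigma)$ and
\[
df(\sigma,y)-df(\sigma^x,y)=df(\sigma,x)-df(\sigma^y,x).
\]
These terms sum to $D\,df(\sigma,x)$. The remaining terms are $A\,df(\sigma,x)$.

For $x\perp_\sigma y$, the weight $\mu(\sigma)c_x(\sigma)c_y(\sigma)$ does not change when $\sigma$ is replaced by $\sigma^y$. Averaging over this replacement gives
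\[
\langle\omega,D\omega\rangle=\frac14\sum_\sigma\sum_{x\perp_\sigma y}\mu(\sigma)c_x(\sigma)c_y(\sigma)\bigl(\omega(\sigma,x)-\omega(\sigma^y,x)\bigr)^2\ge0.
\]
Finally, substituting $\sigma^x$ for $\sigma$ shows that the two sums in the definition of $A$ contribute equally to $\langle\eta,A\omega\rangle$. This gives \eqref{eq:A}.
\end{proof}

\subsection{Charging the triangles}

The right side of \eqref{eq:A} is a sum over triangles. Each flip involves four triangles, two in each state. We let it give part of its energy to each of them.

\begin{lemma}[Charging Lemma]\label{lem:charge}
Let $0<\lambda\le1/2$. To every $\sigma\in\Omega$, triangle $\Delta$ of $\sigma$ and flippable side $x$ of $\Delta$ one can assign a charge $p(\sigma,\Delta,x)\ge0$ with the following properties.
\begin{enumerate}
\item[\textup{(C1)}] For every $\sigma$ and $\Delta$, and all real numbers $X_x$ indexed by the flippable sides of $\Delta$,
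\[
\sum_x\frac{p(\sigma,\Delta,x)}{c_x(\sigma)}X_x^2+\sum_{x\ne y}X_xX_y\ge0 .
\]
Here the second sum is over ordered pairs.
\item[\textup{(C2)}] For every flip $\{\sigma,\sigma^x\}$, the four charges of $x$ in its two states sum to at most $0.98$.
\end{enumerate}
\end{lemma}

We will check (C1) with two criteria. Write $p_x$ for the charge and $c_x$ for the flip probability. For two flippable sides $x,y$, (C1) holds as soon as
\begin{equation}\label{eq:two}
p_xp_y\ge c_xc_y.
\end{equation}
For three flippable sides, suppose that $p_i/c_i\ge r_i$ for $i=1,2,3$, with $r_1<1$ and $r_2,r_3>1$. Then (C1) holds as soon as
\begin{equation}\label{eq:three}
(1-r_1)\Bigl(1+\frac1{r_2-1}+\frac1{r_3-1}\Bigr)\le1.
\end{equation}
To see this, let $T=X_1+X_2+X_3$. The quadratic form is at least $T^2+\sum_i(r_i-1)X_i^2$. Cauchy--Schwarz applied to $X_1=T-X_2-X_3$ gives
\[
X_1^2\le\Bigl(1+\frac1{r_2-1}+\frac1{r_3-1}\Bigr)\bigl(T^2+(r_2-1)X_2^2+(r_3-1)X_3^2\bigr),
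\]
and the claim follows.

\begin{proof}[Proof of Lemma~\ref{lem:charge}]
Since $\lambda\le1/2$, we have $q_1\le1/5$, $q_2\le1/17$ and $q_3\le1/65$. With $t=\lambda^2$, the reciprocal of $(1-q_1)q_k$ is $1+t+t^{1-k}+t^{-k}$, which decreases on $(0,1]$. Evaluating at $t=1/4$ gives
\begin{equation}\label{eq:products}
(1-q_1)q_1\le\tfrac4{25},\qquad(1-q_1)q_2\le\tfrac4{85},\qquad(1-q_1)q_k\le\tfrac4{325}\quad(k\ge3).
\end{equation}
If a triangle has only one flippable side, its charge is $0$. We now define the other charges, verifying (C1) as we go.

\paragraph{Triangles that are not unit triangles.}
Each pair of flippable sides is charged according to the following table. The two entries are the charges of the two sides, in the order in which they are named. The charge of a side is the sum over the pairs containing it.
\[
\begin{array}{l|c|c|c}
\text{type of triangle} & (\sL,\sM) & (\sL,\sS) & (\sM,\sS)\\ \hline
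(1,2) & 0.38,\ 0.425 & 0.11,\ 0.43 & 0.065,\ 0.19\\
(1,b),\ b\ge3 & 0.38,\ 0.425 & 0.065,\ 0.19 & 0.065,\ 0.19\\
(a,b),\ a\ge2 & 0.25,\ 0.25 & 0.06,\ 0.26 & 0.06,\ 0.06
\end{array}
\]
By \eqref{eq:rates} and \eqref{eq:products}, each pair satisfies \eqref{eq:two}. Cell by cell, the required inequalities are
\[
\begin{array}{lll}
0.1615\ge 4/25, & 0.0473\ge 4/85, & 0.01235\ge 1/85,\\
0.1615\ge 4/25, & 0.01235\ge 4/325, & 0.01235\ge 1/85,\\
0.0625\ge 1/17, & 0.0156\ge 1/65, & 0.0036\ge 1/1105.
\end{array}
\]
Summing over the pairs gives (C1).

We make one exception. In a triangle of type $(1,2)$ with all three sides flippable, $\sS$ is charged $0.49$ instead of $0.43+0.19$. All three charges are then $0.49$. We may take $(r_1,r_2,r_3)=(0.49,\,2.45,\,8.33)$ for $(\sL,\sM,\sS)$, and the left side of \eqref{eq:three} is less than $0.94$.

\paragraph{Unit triangles.}
Let $h$ be the hypotenuse and $\ell,\ell'$ the legs. Their flip probabilities are $1/2$ for $h$ and $q_1\le1/5$ for a leg.
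\begin{itemize}
\item[(U1)] \emph{All three sides are flippable.} Charge $0.49$ to $h$ and $0.4$ to each leg. Then \eqref{eq:three} holds with $(r_1,r_2,r_3)=(0.98,2,2)$.
\item[(U2)] \emph{Only $h$ and $\ell$ are flippable.} If $\ell'$ becomes flippable when $h$ is flipped, charge $0.245$ to $h$ and $0.41$ to $\ell$. Otherwise charge $0.36$ to $h$ and $0.28$ to $\ell$. Both products exceed $1/10$, so \eqref{eq:two} holds.
\item[(U3)] \emph{Only $\ell$ and $\ell'$ are flippable.} Flipping $\ell$ and flipping $\ell'$ put different triangles on the inner side of $h$, and neither changes the outer one. So at least one of the two flips leaves $h$ unflippable. Charge $0.4$ to such a leg and $0.1$ to the other. The product is $1/25$, so \eqref{eq:two} holds.
\end{itemize}

It remains to prove (C2). Recall from Lemma~\ref{lem:sides} that each side of the parallelogram of a flip is flippable in at most one of its states.

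\paragraph{Flips of type $(1,1)$.}
Give each side of the square a budget of $0.245$. A side that is flippable in one of the states hands its budget to the inner triangle containing it in that state. A side that is flippable in neither state hands half of its budget to each of the two inner triangles containing it. A triangle in case (U1) receives $0.49$. A triangle in the first case of (U2) receives $0.245$, and one in the second case receives $0.3675$. These amounts cover the charges of the hypotenuse, so the total charge is at most $4\cdot0.245=0.98$.

\medskip
For all other types, each of the two low triangles contains one major and one minor side. This splits the four sides into two \emph{couples}. We attribute the charge in a low triangle to its couple. In the high state the diagonal is the side $\sL$ of both triangles, and its charges follow the table. We attribute each such table entry to the couple containing the partner side. It suffices to show that each couple accounts for at most $0.49$.

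\paragraph{Flips of type $(1,2)$.}
Let $\ell$ be the low diagonal and consider one low triangle. It is a unit triangle with major side $h$ and minor side $\ell'$. If $h$ is flippable in the high state it accounts for $0.38$ there, and if $\ell'$ is it accounts for $0.11$. We distinguish cases by which of $h,\ell'$ are flippable in the low state.
\begin{itemize}
\item \emph{Both.} The total is $0.4$, by (U1).
\item \emph{Only $h$.} If $\ell'$ is not flippable in the high state, the total is at most $0.41$. If it is, the outer triangle on $\ell'$ has type $(1,2)$. Flipping $h$ in the low state leaves $\ell'$ between this triangle and a unit triangle, so $\ell'$ stays unflippable. The second case of (U2) applies, and the total is $0.28+0.11$.
\item \emph{Only $\ell'$.} If $h$ is flippable in the high state, (U3) charges $0.1$ to $\ell$, and the total is $0.1+0.38$. Otherwise the total is at most $0.4$.
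\item \emph{Neither.} The total is at most $0.38+0.11$.
\end{itemize}

\paragraph{All remaining flips.}
Let the type be $(a,b)$. The high triangles have type $(a,b)$, with $\sM$ major and $\sS$ minor. The low triangles have side lengths $a$, $b-a$, $b$, and their side $\sL$ is major. In them the diagonal is $\sM$ if $b-a>a$, and $\sS$ if $b-a<a$. The table therefore gives the following charge for a side that is flippable in the indicated state.
\[
\begin{array}{l|cc|cc}
 & \multicolumn{2}{c|}{\text{major side}} & \multicolumn{2}{c}{\text{minor side}}\\
\text{type of flip} & \text{low} & \text{high} & \text{low} & \text{high}\\ \hline
(1,b),\ b\ge3 & 0.425 & 0.38 & 0.065 & 0.065\\
(2,3) & 0.43 & 0.25 & 0.19 & 0.06\\
\text{other }(a,b),\ a\ge2 & \le0.26 & 0.25 & \le0.19 & 0.06
\end{array}
\]
A couple accounts for at most one major entry and one minor entry of its row. Such a sum exceeds $0.49$ only for type $(2,3)$ with both sides flippable in the low state. There the low triangle has type $(1,2)$ and three flippable sides, and the diagonal is its side $\sS$. This is the exception made above, so the charge is $0.49$.
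\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:H}]
Apply (C1) with $X_x=c_x(\sigma)\omega(\sigma,x)$, multiply by $\mu(\sigma)$, and sum over $\sigma$ and $\Delta$. Two edges share at most one triangle, so \eqref{eq:A} gives
\[
\langle\omega,A\omega\rangle\ge-\sum_{\sigma,\Delta,x}p(\sigma,\Delta,x)\,\mu(\sigma)c_x(\sigma)\,\omega(\sigma,x)^2 .
\]
By (C2), the energy of each flip appears in this sum with total coefficient at most $0.98$. Hence $\langle\omega,A\omega\rangle\ge-0.98\|\omega\|^2$. Adding $\|\omega\|^2$ and $\langle\omega,D\omega\rangle\ge0$ completes the proof.
\end{proof}

\subsection{Spectral gap and correlations}

\begin{proof}[Proof of Theorem~\ref{thm:gap}]
Let $f$ be a nonconstant eigenfunction of $-\cL$ with eigenvalue $\gamma$. The flip graph is connected, so $df\ne0$. Lemma~\ref{lem:H} gives $H\,df=\gamma\,df$, and Theorem~\ref{thm:H} gives $\gamma\ge1/50$. Thus $K$ has spectral gap at least $1/(50N)$. Equivalently,
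\begin{equation}\label{eq:poincare}
\Var_\mu f\le50\,\|df\|^2\qquad\text{for every }f.
\end{equation}
Applying \eqref{eq:local} to a nonconstant function of a single edge shows that the gap is at most $1/N$.

Since $K$ is reversible and positive semidefinite, $\Tmix\le\lceil50N\log(4/\min_\sigma\mu(\sigma))\rceil$ \citep[Theorem~12.4]{LP}. Finally, $\min_\sigma\mu(\sigma)\ge2^{-N}\lambda^{N(m+n)}$.
\end{proof}

For Theorem~\ref{thm:decay} we need one more geometric fact. Interacting flips can have distant midpoints, but then their interaction is weak. Suppose $x\sim_\sigma y$, and let $k$ be the length of the third side of their common triangle. Then
\begin{equation}\label{eq:range}
|x-y|=k/2\qquad\text{and}\qquad c_x(\sigma)c_y(\sigma)\le\lambda^{2k}.
\end{equation}
The first claim holds because $x$ and $y$ are midpoints of sides. For the second, \eqref{eq:rates} bounds the products for the pairs $(\sL,\sM)$, $(\sL,\sS)$, $(\sM,\sS)$ by $q_a$, $q_b$, $q_aq_b$. The third sides have lengths $a$, $b$, $a+b$ respectively.

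\begin{proof}[Proof of Theorem~\ref{thm:decay}]
By \eqref{eq:local} it suffices to prove
\begin{equation}\label{eq:cov}
|\Cov_\mu(f,g)|\le100\,e^{-\dist(U,V)/10}\,\|df\|\,\|dg\|.
\end{equation}
Solve $-\cL u=g-\E_\mu g$ and put $\omega=du$. Then $H\omega=dg$ and $\Cov_\mu(f,g)=\langle df,\omega\rangle$. Let $\psi(x)=e^{\dist(x,V)/10}$ and $\eta(\sigma,x)=\psi(x)\omega(\sigma,x)$. Multiplication by $\psi$ commutes with $D$. Using \eqref{eq:A} and symmetrizing in $x$ and $y$, we get
\[
\langle\psi^2\omega,H\omega\rangle=\langle\eta,H\eta\rangle+\sum_\sigma\mu(\sigma)\sum_{x\sim_\sigma y}c_xc_y\,\eta(\sigma,x)\eta(\sigma,y)\Bigl(\cosh\log\frac{\psi(x)}{\psi(y)}-1\Bigr),
\]
where the flip probabilities are evaluated at $\sigma$. By \eqref{eq:range} and the inequality $\cosh s-1\le s^2e^s/2$ for $s\ge0$,
\[
\sqrt{c_xc_y}\,\Bigl(\cosh\log\frac{\psi(x)}{\psi(y)}-1\Bigr)\le\max_{k\ge1}\frac{k^2\,2^{-k}e^{k/20}}{800}\le\frac1{400}.
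\]
Also $\sqrt{c_xc_y}\,|\eta(\sigma,x)\eta(\sigma,y)|\le\frac12\bigl(c_x\eta(\sigma,x)^2+c_y\eta(\sigma,y)^2\bigr)$. By Lemma~\ref{lem:sides}, each flip has at most four partners over its two states. So the last sum has absolute value at most $\frac4{400}\|\eta\|^2$.

The form $dg$ vanishes unless $x\in V$, and $\psi=1$ on $V$. Theorem~\ref{thm:H} now gives
\[
\Bigl(\frac1{50}-\frac1{100}\Bigr)\|\eta\|^2\le\langle\psi^2\omega,dg\rangle=\langle\eta,dg\rangle\le\|\eta\|\,\|dg\|,
\]
so $\|\eta\|\le100\|dg\|$. Since $df$ vanishes unless $x\in U$, we have $|\langle df,\omega\rangle|\le e^{-\dist(U,V)/10}\|df\|\,\|\eta\|$. This proves \eqref{eq:cov}.
\end{proof}

Corollary~\ref{cor:limit} follows by inserting the boundary of a rectangle one edge at a time. The details are in Appendix~\ref{app:limit}.

\subsection{The sharp mixing time}

Here we estimate $H$ in a weighted supremum norm. Give a flip of type $(a,b)$ the weight
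\[
w(1,1)=\tfrac83,\qquad w(1,b)=2^b\quad(b\ge2),\qquad w(a,b)=\tfrac32\cdot2^b\quad(a\ge2).
\]
We also write $w(\sigma,x)$ for the weight of the flip $\{\sigma,\sigma^x\}$.

\begin{lemma}\label{lem:weights}
If $0<\lambda<1/\sqrt5$, there is $\delta=\delta(\lambda)>0$ such that every flip satisfies
\[
\sum_{y\sim_\sigma x}c_y(\sigma)w(\sigma,y)+\sum_{y\sim_{\sigma^x}x}c_y(\sigma^x)w(\sigma^x,y)\le(1-\delta)\,w(\sigma,x).
\]
\end{lemma}

\begin{proof}
With $t=\lambda^2<1/5$ we have $q_1<1/6$, $q_k<5^{-k}$ and $q_{k+1}\le q_k/2$. We also have $3q_2<q_1$, since this is equivalent to $2t^2+3t<1$. Let $\rho$ be the left side of the lemma divided by $w(\sigma,x)$. By Lemma~\ref{lem:sides}, each side of the parallelogram contributes at most once.

For type $(1,1)$, each side contributes at most $q_1w(1,2)=4q_1$. Hence $\rho\le6q_1$.

Now let $a<b$. By \eqref{eq:rates}, the possible contributions of a side are
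\[
\begin{array}{c|c|c}
 & \text{high state} & \text{low state}\\ \hline
\text{major side} & q_a\,w(a,a+b) & c\cdot w(a',b')\\
\text{minor side} & q_b\,w(b,a+b) & q_{b-a}\,w(b-a,b)
\end{array}
\]
Here $a'\le b'$ are the numbers $a$ and $b-a$ in increasing order, and $c=1-q_{a'}$, except that $c=1/2$ when $a'=b'=1$.
\begin{itemize}
\item \emph{Type $(1,2)$.} A major side contributes at most $\max(8q_1,4/3)=4/3$. A minor side contributes at most $\max(12q_2,4q_1)=4q_1$. Hence $\rho\le2/3+2q_1$.
\item \emph{Type $(1,b)$ with $b\ge3$.} Relative to $w(1,b)$, a major side contributes at most $\max(2q_1,\frac{1-q_1}2)=\frac{1-q_1}2$. A minor side contributes at most $\max(3q_b,\frac32q_{b-1})\le\frac32q_2$. Hence $\rho\le1-q_1+3q_2$.
\item \emph{Type $(a,b)$ with $a\ge2$.} Relative to $w(a,b)$, a major side contributes at most $2^aq_a\le4/25$ in the high state. In the low state it contributes at most $1/3$ if $b=a+1$, and at most $1/4$ otherwise, since then $b'\le b-2$. A minor side contributes at most $2^aq_b\le4/125$ in the high state, and at most $\max(\frac23q_1,q_2)\le1/9$ in the low state. Hence $\rho\le2(1/3+1/9)=8/9$.
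\end{itemize}
All four bounds on $\rho$ are less than $1$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:sharp}]
Lemma~\ref{lem:H} gives $d(Kf)=(I-H/N)\,df$, where
\[
(I-H/N)\omega(\sigma,x)=\Bigl(1-\frac{1+\sum_{y\perp_\sigma x}c_y(\sigma)}N\Bigr)\omega(\sigma,x)+\frac1N\sum_{y\perp_\sigma x}c_y(\sigma)\,\omega(\sigma^y,x)-\frac1NA\omega(\sigma,x).
\]
The first coefficient is nonnegative, and $w(\sigma^y,x)=w(\sigma,x)$ when $y\perp_\sigma x$. So if $|\omega|\le Cw$ everywhere, Lemma~\ref{lem:weights} gives
\[
|(I-H/N)\omega|\le\Bigl(1-\frac1N+\frac{1-\delta}N\Bigr)Cw=\Bigl(1-\frac\delta N\Bigr)Cw.
\]
Let $f$ be the indicator of an event. Then $|df|\le1\le w\le2^{m+n+1}$, so $|d(K^tf)|\le e^{-\delta t/N}2^{m+n+1}$. Summing along a shortest path in the flip graph gives, for all $\sigma,\sigma'\in\Omega$,
\[
|K^tf(\sigma)-K^tf(\sigma')|\le N(m+n+1)\,2^{m+n+1}e^{-\delta t/N}.
\]
Averaging over $\sigma'$ with law $\mu$ bounds the total variation distance by the same quantity. It is at most $1/4$ for some $t=O(N(m+n)/\delta)$.
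\end{proof}

\subsection{The conditions in the theorems}

\paragraph{The range of $\lambda$.}
We do not claim that $1/2$ is a threshold for the model, and we have not optimized the charges. They leave little room, however, and we do not expect adjustments of the same scheme to approach $\lambda=1$. Our proof discards the term $D$ and allows for the worst surroundings of every flip. A substantially larger range seems to require averaging over those surroundings.

\paragraph{The mixing time between $1/\sqrt5$ and $1/2$.}
In this range our bound exceeds the conjectured one by a factor of order $N$. Criterion \eqref{eq:three} uses cancellation among the three sides of a triangle, which the supremum norm does not see.

\paragraph{Conditioning on rare edges.}
Theorem~\ref{thm:decay} shows that conditioning on an edge of probability $p$ at $x$ changes the law on $U$ by at most $50\sqrt{|U|/p}\,e^{-\dist(U,x)/10}$ in total variation. The spatial mixing theorem of \cite{CMSS15} has a different form, with a distance that depends on the conditioning edge and no factor involving $p$. We do not claim that statement for $\lambda\le1/2$.

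\appendix

\section{Proof of Corollary \ref{cor:limit}}\label{app:limit}

Throughout this appendix $\lambda\le1/2$, and all constraints are horizontal or vertical unit edges. We need two auxiliary lemmas. Estimates of this kind also follow from the work of \cite{Stauffer}; we derive them here from \eqref{eq:poincare} and \eqref{eq:cov}. The letter $C$ denotes absolute constants.

\begin{lemma}\label{lem:moment}
For every midpoint $x$, we have $\E_\mu|\sigma_x|^4\le C$.
\end{lemma}

\begin{proof}
Write $\ell_x=|\sigma_x|$. From the low state of a flip of type $(a,b)$, the length grows by $2a$ and the flip probability is $q_a\le\lambda^{2a}$. Flips of type $(1,1)$ do not change lengths. Hence
\[
\|d\ell_x\|^2\le\max_{a\ge1}4a^2\lambda^{2a}=4\lambda^2.
\]
By \eqref{eq:cov},
\[
\frac{d}{d\lambda}\E_\mu\ell_x=\frac1\lambda\sum_y\Cov_\mu(\ell_x,\ell_y)\le400\lambda\sum_ye^{-|x-y|/10}\le C.
\]
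As $\lambda\to0$, the measure concentrates on triangulations of minimum length. With our constraints, these consist of the unit grid edges and unit diagonals. Integrating from $0$ gives $\E_\mu\ell_x\le C$, and then \eqref{eq:poincare} gives $\E_\mu\ell_x^2\le C$.

Finally, $(\ell+2a)^2-\ell^2\le8a^2\ell$ for $a,\ell\ge1$. So $\|d(\ell_x^2)\|^2\le64\max_a(a^44^{-a})\,\E_\mu\ell_x^2\le C$. Applying \eqref{eq:poincare} to $\ell_x^2$ proves the lemma.
\end{proof}

\begin{lemma}\label{lem:unit}
There is $\theta=\theta(\lambda)>0$ such that $\mu(e\in\sigma)\ge\theta$ for every horizontal or vertical unit edge $e$ of the rectangle.
\end{lemma}

\begin{proof}
Let $y$ be the midpoint of $e$, and let $G_r$ be the event that every edge crossing $e$ has length at most $r$. If $\sigma_x$ crosses $e$, then $|\sigma_x|\ge|x-y|$. Lemma~\ref{lem:moment} and Markov's inequality give
\[
1-\mu(G_r)\le\sum_x\frac C{\max(r,|x-y|)^4}=O(r^{-2}).
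\]
Fix an absolute constant $r$ with $\mu(G_r)\ge1/2$.

Given $\sigma\in G_r$, delete the edges crossing $e$, add $e$, and complete the result to a triangulation $\sigma'$. No constraint crosses $e$, so $\sigma'\in\Omega$. Only triangles whose interior meets $e$ are affected. Each of their vertices is an endpoint of $e$ or of a deleted edge. So all deleted and inserted edges lie within distance $r+1$ of $y$.

It follows that $|\sigma'|\le|\sigma|+C$, and that each $\sigma'$ arises from at most $C$ triangulations $\sigma$. Therefore $\mu(G_r)\le C\lambda^{-C}\mu(e\in\sigma)$.
\end{proof}

\begin{proof}[Proof of Corollary~\ref{cor:limit}]
Let $R\subset R'$ be lattice rectangles with $U$ in the interior of $R$. Let $f$ be the indicator of an event determined by $(\sigma_x)_{x\in U}$. Start with the measure on $R'$ and add the unit edges of $\partial R$ as constraints, one at a time. At the end, the triangulation inside $R$ has the unconstrained law on $R$.

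Let $\mu$ be the current measure, and let $e$ be the next edge, with midpoint $y$. Adding $e$ changes the expectation of $f$ by $\Cov_\mu(f,\mathbf 1_{e\in\sigma})/\mu(e\in\sigma)$. By Theorem~\ref{thm:decay} and Lemma~\ref{lem:unit}, this is at most $50\sqrt{|U|/\theta}\,e^{-\dist(U,y)/10}$ in absolute value. So the laws on $U$ in $R$ and in $R'$ differ in total variation by at most
\[
50\sqrt{|U|/\theta}\sum_{y:\ \dist(U,y)\ge\dist(U,\partial R)}e^{-\dist(U,y)/10},
\]
where $y$ ranges over all midpoints in the plane. This bound does not depend on $R'$, and it tends to $0$ as $\dist(U,\partial R)\to\infty$.

The laws along any exhausting sequence are therefore Cauchy in total variation. Two sequences have the same limit, because any two rectangles can be compared with a third that contains both.
\end{proof}

\end{document}
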